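\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Avoider-Enforcer games are polynomial in rank 3\\ and {\sf PSPACE}-complete in rank 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Avoider-Enforcer game, two players take the vertices of a hypergraph in turn, and Enforcer wins if Avoider ends up with a whole edge. In 2022, Gledel and Oijid proved that deciding the winner is {\sf PSPACE}-complete in rank 6. Galliot, Gledel and Parreau then solved rank 2, as well as the linear hypergraphs of rank 3 when Avoider plays last. We determine the complexity for every rank. The problem is {\sf PSPACE}-complete on 4-uniform hypergraphs, and it can be solved in polynomial time on all hypergraphs of rank 3, whoever plays last.
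\end{abstract}

\section{Introduction}

\subsection{Related works}

In a positional game~\cite{HJ,ES}, two players claim the vertices of a hypergraph in turn. In the Maker-Breaker convention, one of them tries to own a whole edge and the other tries to prevent it. The Avoider-Enforcer convention, due to Lu~\cite{Lu}, reverses these goals. The complexity of both games is usually studied in terms of the \emph{rank}: a hypergraph has rank $k$ if its edges have at most $k$ vertices, and it is \emph{$k$-uniform} if they have exactly $k$.

For Maker-Breaker games the picture is complete. Schaefer~\cite{Sch} proved {\sf PSPACE}-completeness in rank 11. The bound was lowered to 6 by Rahman and Watson~\cite{RW}, to 5 by Koepke~\cite{Koe} and to 4 by Galliot~\cite{Gal}. Galliot, Gravier and Sivignon~\cite{GGS} solved rank 3 in polynomial time.

For Avoider-Enforcer games, Miltzow and Stojakovi\'c~\cite{MS} proved {\sf NP}-hardness, and Gledel and Oijid~\cite{GO} proved {\sf PSPACE}-completeness on 6-uniform hypergraphs. Galliot, Gledel and Parreau~\cite{GGP} showed that these games are best classified according to who plays last. They gave polynomial algorithms for rank 2, and for rank 3 under two restrictions: any two edges share at most one vertex, and Avoider plays last.

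\subsection{Presentation of the results}

Avoider and Enforcer claim one vertex at a time until none is left. Avoider wins if her vertices contain no edge.

\begin{problem}{\sc Avoider-Enforcer}

\noindent Input: A hypergraph $H$.

\noindent Output: Whether Avoider, moving first, wins on $H$.
\end{problem}

We replace the bound 6 of~\cite{GO} by the exact threshold.

\begin{theorem}\label{main}
The {\sc Avoider-Enforcer} problem can be solved in polynomial time on hypergraphs of rank $3$. For every $k\ge4$, it is {\sf PSPACE}-complete on $k$-uniform hypergraphs, even if the player who moves last is prescribed.
\end{theorem}

Our reduction keeps two ideas of~\cite{GO}. A truth value is represented by a pair of vertices, and Avoider handles by a pairing the steps that Enforcer skips. We gain in rank by letting Avoider choose a literal in each clause, so that every constraint involves only two pairs.

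Most of the paper deals with rank 3 when Enforcer plays last. We show that a position is either decided by a simple test, or close to one on which Avoider wins whoever plays last. In the second case it reduces to a position covered by a bounded number of paths, and only polynomially many such positions can arise. The degree of the polynomial is very large, and we do not try to optimise it.

Section~2 gathers the basic tools. Section~3 gives the reduction and derives the algorithm from two lemmas, which are proved in Section~4. Section~5 applies the algorithm to games on graphs.

\section{Preliminaries}

\subsection{Outcomes}

If Enforcer claims $x$, the game continues on $H-x$, obtained by deleting $x$ and its edges. If Avoider claims $y$, it continues on $H^{+y}$, obtained by removing $y$ from the vertex set and from every edge. Both notations extend to sets of vertices. We write $H+P$ for $H$ with the extra edge $P$, and $P+v$ for $P\cup\{v\}$. A $k$-edge is an edge of size $k$. A hypergraph is \emph{even} or \emph{odd} according to its number of vertices.

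We call $H$ a \emph{trap} if Enforcer wins when Avoider plays last, and \emph{safe} otherwise. We call $H$ \emph{fatal} if Enforcer wins when he plays last. Thus a nonempty even $H$ is fatal if and only if every $H^{+y}$ is, and an odd $H$ is fatal if and only if some $H-x$ is. A 1-edge is a trap. A hypergraph with an empty edge is fatal, and we leave this trivial case aside.

\begin{lemma}[{\cite[Section 2]{GGP}}]\label{basic}\leavevmode
\begin{enumerate}
\item If $H$ is fatal, then $H$ and every $H-v$ are traps. If some $H^{+x}$ is fatal, then $H$ is a trap.
\item The disjoint union of two traps is fatal. Taking the disjoint union with a safe hypergraph does not change the winner, whoever plays last.
\end{enumerate}
\end{lemma}

In particular, isolated vertices are irrelevant once the last player is fixed. Adding or shrinking edges can only help Enforcer. Hence his wins pass from a subhypergraph to $H$, and from $H$ to $H^{+y}$. We use this monotonicity freely. For instance, Enforcer may discard any odd number of vertices as a single move.

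A \emph{matching} is a set of disjoint pairs of vertices. It \emph{covers} an edge if this edge contains one of its pairs. A hypergraph is \emph{pairable} if some matching covers all its edges. By Lemma~\ref{basic}(b), it is then safe.

\begin{lemma}\label{pairs}\leavevmode
\begin{enumerate}
\item Let $P+u$ and $P+v$ be edges, where $u,v\notin P$ are distinct. If Enforcer wins on $(H-u-v)+P$, then he wins on $H$ with the same last player.
\item Let $\{a,b\}$ be an edge. \emph{Contract} it by deleting the edges that contain both $a$ and $b$, then removing $a$ and $b$ from the vertex set and from the other edges. If the result is a trap, so is $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Enforcer follows his strategy and answers $u$ with $v$ and $v$ with $u$. Avoider gets one of them, at the latest when they are the last two vertices. For (b), he follows his strategy until only $a$ and $b$ remain, and then leaves Avoider the one she is missing, if any. If she claims one of them earlier, she creates a 1-edge.
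\end{proof}

\subsection{Safe hypergraphs of rank 3}

Except in the hardness proof, all hypergraphs now have rank 3.

A \emph{loose path} is a sequence of 3-edges in which consecutive edges share one vertex and the others are disjoint. It \emph{joins} a vertex lying only in its first edge to another one lying only in its last edge. Its remaining vertices, which are odd in number, form its \emph{interior}. A single vertex counts as a trivial loose path.

A \emph{neighbour} of a set $P$ is a vertex $v\notin P$ such that $P+v$ is an edge. A \emph{chain} $Q_1\to\dots\to Q_m$ is a sequence of disjoint pairs together with edges $Q_i+b_{i+1}$, where $b_{i+1}\in Q_{i+1}$. We call $b_i$ the \emph{entry} of $Q_i$, and its other vertex $a_i$ the \emph{outer vertex}.

We adapt two notions from~\cite{GGS}. A \emph{tadpole} is either a 1-edge, or a chain together with the edge $Q_m$ and an edge $f$ that meets $Q_1$, contains no $Q_i$ and has exactly one vertex outside the chain. A \emph{nunchaku} is the tadpole left when Avoider has claimed both ends of a nontrivial loose path.

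The next terms come from the theory of satisfiability~\cite{Kul}. An \emph{autarky} is a nonempty vertex set $A$ with a matching inside $A$ that covers every edge meeting $A$. A hypergraph with no autarky is \emph{lean}. Deleting an autarky does not change the winner, by Lemma~\ref{basic}(b). An autarky avoids every lean subhypergraph. Deleting autarkies as long as possible therefore leaves the largest lean subhypergraph $K$, called the \emph{kernel}, and a matching outside $K$ covers all other edges. In particular, an edge with two vertices in $K$ lies in $K$. Note that a minimal trap is odd, lean and connected.

\begin{lemma}\label{tadpole}
Let $H$ have no $1$-edge.
\begin{enumerate}
\item Every tadpole is an odd lean trap.
\item Given a $2$-edge $P$ of $H$, one can find in polynomial time a tadpole with last pair $P$ or an autarky whose matching contains $P$.
\item If $H$ is lean, then every $H^{+y}$ contains a tadpole. Hence odd lean hypergraphs are traps.
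\item If $H$ is a tadpole, then every $H^{+y}$ contains a nunchaku. If $H$ is a nunchaku, then $H^{+y}$ contains two nunchakus, possibly equal, with at most two common vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Contracting $Q_m,\dots,Q_1$ leaves a 1-edge, so a tadpole is a trap. It becomes pairable when any edge is deleted: keep the pairs after this edge and shift the earlier ones towards $f$. Hence it is lean.

(b) We propagate as for 2-SAT~\cite{EIS}, depth first, with a stack that initially holds $P$. If every edge meeting the top pair contains a chosen pair, pop it. Otherwise take an edge $f$ that meets it and contains no chosen pair. If $f$ has two unused vertices, choose this pair and push it. If not, all used vertices of $f$ are on the stack. The shortest bottom part of the stack containing all but one vertex of $f$ then forms a tadpole with $f$. If the stack empties, we have an autarky.

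(c) Otherwise, apply (b) in $H^{+y}$ to each remaining edge left by $y$ in turn, deleting the autarky found each time. Together with $y$, these sets form an autarky of $H$.

(d) For the first statement, take an edge through $y$ and the part of the chain beyond it. For the second, cut the loose path at $y$.
\end{proof}

A \emph{block} is an even hypergraph that is not pairable but becomes pairable when any vertex is deleted. A block is lean, and it is safe because Enforcer starts. By Lemma~\ref{tadpole}, it is 3-uniform.

\begin{lemma}\label{safe}\leavevmode
\begin{enumerate}
\item $H$ is safe if and only if every component of its kernel is a block. This can be tested in polynomial time.
\item If $H$ is safe and a pair $P$ has at least four neighbours, then $H+P$ is safe.
\item In a block, every pair has at most three neighbours, and some vertex has degree at most $8$.
\end{enumerate}
\end{lemma}

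\begin{proof}
(a) The condition is sufficient by Lemma~\ref{basic}(b). Conversely, let $K$ be connected, lean and safe. All its lean subhypergraphs are even. Suppose it has a nonempty proper vertex set $W$ inducing a lean hypergraph. Take $W$ maximal and put $B=V(K)\setminus W$. For every $x\in B$, the kernel of $K-x$ is $K[W]$, so $B\setminus\{x\}$ is an autarky of $K-x$. The nonempty sets $e\cap B$ thus form an even hypergraph on $B$ that becomes pairable when any vertex is deleted. This hypergraph is safe, and it has an edge of size at most 2 because $K$ is connected. By Lemma~\ref{tadpole}(b) it has an autarky, which is also an autarky of $K$, a contradiction. Hence every $K-x$ has an empty kernel, and $K$ is a block.

To compute the kernel in the absence of 1-edges, we repeatedly delete isolated vertices and apply Lemma~\ref{tadpole}(b) to $H+P$ for every pair $P$.

(c) Let $P$ be a pair in a block $B$. Then $B+P$ has a tadpole $T$ with last pair $P$. A matching covering three edges through $P$ contains $P$. So $V(T)$ and any three neighbours of $P$ induce a non-pairable hypergraph, which must be $B$. With four neighbours this forces $V(T)=V(B)$, contrary to parity. Now, for any vertex $x$, the pairable hypergraph $B-x$ has fewer than $3|V(B)|/2$ edges, and fewer than $3|V(B)|/2$ edges contain $x$. The average degree is therefore below 9.

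(b) By (c), $P$ is not inside the kernel. Its edges are thus covered by the matching outside the kernel, which must contain $P$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Construction of the hypergraph}

We reduce from the evaluation of a quantified 3-CNF formula $\varphi$, which is {\sf PSPACE}-complete~\cite{SM}. We view $\varphi$ as a sequence of \emph{decisions}. First come the variables, in order, each with two \emph{options}. Then come the clauses, whose options are their three literals. Falsifier decides the universal variables and Satisfier decides everything else. A literal of a clause \emph{conflicts} with the value that makes it false. Thus $\varphi$ is true if and only if Satisfier can ensure that no two chosen options conflict.

The hypergraph $H_\varphi$ consists of steps $1,\dots,m+1$, following the order of the decisions. Each step $i$ has a vertex $p_i$, and each option is represented by a pair.
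\begin{itemize}
\item A universal variable gives two steps $i$ and $i+1$. For $j\in\{i,i+1\}$, step $j$ has one more vertex $q_j$ and the edge $\{p_j,q_j,p_{j+1}\}$. The decision is attached to step $i$, and its options are $\{p_i,p_{i+1}\}$ and $\{q_i,p_{i+1}\}$.
\item A decision of Satisfier with $r\in\{2,3\}$ options gives one step $i$, with new vertices $o,u_1,u_1',\dots,u_r,u_r'$. Its edges are $\{o,u_1,\dots,u_r\}$ and $\{p_i,u_l,u_l',p_{i+1}\}$ for $1\le l\le r$. Its options are the pairs $\{u_l,u_l'\}$.
\item Step $m+1$ has four vertices, one of which is $p_{m+1}$, and its four triples are edges.
\end{itemize}
Finally, the union of any two conflicting options is an edge. Every step is even, and $H_\varphi$ has rank 4.

\begin{lemma}\label{hard}
$H_\varphi$ is safe if and only if $\varphi$ is true.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is false. In a step $i$ of Satisfier, the edge $\{o,u_1,\dots,u_r\}$ and the options form an odd trap $D_i$, by contraction. Enforcer answers every move of Avoider in $D_i$ with a winning strategy for $D_i$. When she claims its last vertex, she has lost or owns an option, and he treats this as her claiming a single vertex $q_i$. He can claim $q_i$ himself by discarding the rest of $D_i$. So he may play as if each step $i\le m$ consisted of $p_i$, $q_i$ and the edge $\{p_i,q_i,p_{i+1}\}$.

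He goes through the steps in order. He claims $p_i$ in a step of Satisfier, and $q_i$ in the second step of a universal variable. In its first step, he claims the vertex outside Falsifier's option. Avoider must always take the other vertex of the step. Indeed, a move in a later step creates a 2-edge, and successive contractions leave a triangle of 2-edges in step $m+1$, which is a trap. She therefore ends up with two conflicting options.

Suppose now that $\varphi$ is true. Let $\sigma$ be a choice of options for the steps before $i$, consistent with a winning strategy of Satisfier. Let $H(i,\sigma)$ consist of the steps from $i$ on, together with the conflict edges that involve no option rejected by $\sigma$, from which the chosen options are removed. We show by downward induction that $H(i,\sigma)$ is safe. It is empty for $i=m+2$. Otherwise Enforcer starts by claiming a vertex $z$ of some step $j\ge i$. We extend $\sigma$ to a choice $\sigma'$ for the steps up to $j$, following Satisfier's strategy, and we select pairs as follows.
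\begin{itemize}
\item In a step $h$ of a universal variable with $i\le h<j$, select $\{q_h,p_{h+1}\}$. If a decision is attached to this step, choose the option $\{p_h,p_{h+1}\}$.
\item In a step $h$ of Satisfier with $i\le h<j$, where she chooses option $l$, select $\{o,u_l\}$, $\{u_l',p_{h+1}\}$ and the other options.
\item If a decision of Falsifier is attached to step $j$, choose the option avoiding $z$.
\item If Satisfier chooses option $l$ in step $j$ and $z=p_j$, select $\{o,u_l\}$ and the other options. If $z$ is another vertex of this step, select all options avoiding $z$, and also $\{o,u_g\}$ if $z=u_g'$.
\item If $j=m+1$, select two vertices of this step other than $z$ and $p_{m+1}$.
\end{itemize}
The selected pairs form a matching in steps $i,\dots,j$. Every edge of $H(i,\sigma)-z$ is covered by it or contains an edge of $H(j+1,\sigma')$. Hence $H(i,\sigma)-z$ is safe.
\end{proof}

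\subsection{Sketch of the proof for rank 3}

When Avoider plays last, Lemma~\ref{safe} decides the game. It remains to recognise fatal hypergraphs.

The \emph{defect} $\delta(H)$ of a hypergraph with no 1-edge is the least size of a set $\Pi$ of pairs such that deleting all edges containing a pair of $\Pi$ leaves a safe hypergraph. A hypergraph is \emph{thin} if its vertices are covered by $O(1)$ of its loose paths. Throughout, $n$ is the number of vertices, and implicit constants never depend on the hypergraph. The algorithm rests on two lemmas, proved in the next section.

\begin{lemma}\label{defect}
There is a constant $c$ with the following property. If $H$ has no $1$-edge, every $H-v$ is a trap and $\delta(H)>c$, then $H$ is fatal.
\end{lemma}

\begin{lemma}\label{reduce}
If $\delta(H)\le c$, one can compute in polynomial time a hypergraph $H'$ that is fatal if and only if $H$ is. It is obtained by deleting vertices, adding $2$-edges and deleting all $3$-edges that contain a $2$-edge. Moreover, $H'$ is thin, it has $O(1)$ edges of size $2$, and its loose paths have $n^{O(1)}$ distinct vertex sets.
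\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The game lasts $n$ moves, so the problem is in {\sf PSPACE}. Adding an isolated vertex to $H_\varphi$ makes Avoider both the first and the last player. Adding also a disjoint 1-edge makes Enforcer the last player and preserves the winner, by Lemma~\ref{basic}. To reach uniformity we pad as in~\cite{GO}, repeatedly replacing a small edge $e$ by $e+u$ and $e+v$ with $u,v$ new. This preserves the winner by Lemma~\ref{pairs}(a) and monotonicity. Hardness now follows from Lemma~\ref{hard}.

To decide whether a hypergraph $H$ of rank 3 with no empty edge is fatal, we proceed as follows.
\begin{itemize}
\item If $H$ has no vertex or some $H-v$ is safe, then $H$ is not fatal.
\item Otherwise, if $H$ has a 1-edge or $\delta(H)>c$, then it is fatal by Lemma~\ref{basic}(b) or Lemma~\ref{defect}. We test $\delta(H)\le c$ by trying all sets $\Pi$ of at most $c$ pairs.
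\item Otherwise, compute the \emph{reduced position} $H'$ of Lemma~\ref{reduce}. Evaluate it by solving recursively the positions reached in one move, and store the answer.
\end{itemize}
It suffices to count the reduced positions. Let $H_1$ be the first one. The 3-edges of a later one are those 3-edges of $H_1$ that lie in its vertex set and contain none of its 2-edges. It is therefore determined by its vertex set and its $O(1)$ edges of size 2. Its vertex set is the union of $O(1)$ loose paths, which are loose paths of $H_1$. This leaves $n^{O(1)}$ possibilities.
\end{proof}

\section{Proofs of Lemma~\ref{defect} and Lemma~\ref{reduce}}

\subsection{Traps are local}

A \emph{frame} of $H$ is a matching $M$ together with a set of \emph{exceptional} edges that includes all edges not covered by $M$. Every other edge \emph{belongs} to the unique pair of $M$ that it contains. The \emph{cells} are the pairs of $M$ and the remaining single vertices. We draw an arc $Q\to Q'$ if an edge $Q+v$ with $v\in Q'$ belongs to $Q$. We identify a set of cells with its union.

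Suppose that deleting a set $F$ of edges leaves a safe hypergraph. Its \emph{blocks} are the components of its kernel. In each block, delete a vertex of degree at most 8 and cover the rest by a matching. Together with the matching outside the kernel, this gives the \emph{standard frame}. Its exceptional edges are those of $F$ and at most eight edges per block. No arc leaves a block.

A \emph{strand} is a directed path in which every inner cell has exactly one successor other than its predecessor. Each arc starts a unique maximal strand. For a set $F$ of edges, let $J_0=R_0(F)$ be the set of cells meeting them. Let $R_{i+1}(F)$ consist of $R_i(F)$ and the maximal strands starting in $J_i$, and let $J_{i+1}$ consist of $J_i$ and the ends of these strands. An arc can leave $R_i(F)$ only from $J_i$. Hence every strand starting in $R_i(F)$ lies in $R_{i+1}(F)$.

\begin{lemma}\label{local}
Let $H$ be a trap with a frame, and let $E_0$ be its set of exceptional edges. Then $E_0$ and the edges belonging to the cells of $R_3(E_0)$ form a trap.
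\end{lemma}

\begin{proof}
Write $R_i=R_i(E_0)$. We first describe how to combine $M$ with another matching $M'$. Fix $i\ge1$, and call some pairs of $M\setminus M'$ \emph{broken}. Assume that $M'$ covers every edge belonging to a broken cell of $R_i$. Let $S$ be the set of cells reached from $R_{i-1}$ by paths whose cells, except possibly the last, are broken.

We claim that these paths are strands, so that $S\subseteq R_i$. By induction, consider consecutive broken cells $Q\to Q'=\{v,v'\}$ in $R_i$, where $Q+v$ belongs to $Q$. Then $M'$ matches $v$ into $Q$. If $Q'+w$ belongs to $Q'$ and $w\notin Q$, then $M'$ must match $w$ with $v'$. So $w$ is unique, as claimed.

Let $M''$ consist of the pairs of $M'$ inside $S$ and the pairs of $M$ outside $S$. This matching covers every exceptional edge covered by $M'$. It also covers every edge belonging to a cell that is outside $S$, in $M'$, or broken.

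Now suppose that the hypergraph $G$ of the statement is safe, with kernel $K$. We first show that $K$ lies in $R_2$. Otherwise some block $B$ of $K$ has a vertex $w$ outside $R_2$. Take $i=1$ and a matching $M'$ covering $B-w$, and call broken the pairs of $M\setminus M'$ inside $B$. The edges belonging to a broken cell of $R_1$ lie in $B$ and in $R_2$, so $M'$ covers them. The exceptional edges also avoid $w$. Then $M''$ covers $B$, a contradiction.

Next take $i=3$ and a matching $M'$ outside $K$ covering the other edges of $G$. Call broken the pairs of $M\setminus M'$ that are not inside $K$. As $K$ lies in $R_2$, the matching $M''$ avoids $K$, and the edges belonging to cells inside $K$ are edges of $K$. So $M''$ covers every edge of $H$ that is not in $K$. Hence $H$ is safe, a contradiction.
\end{proof}

In a standard frame, the blocks avoiding $R_4(F)$ contribute only separate safe components to this trap. We may thus drop them.

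\begin{lemma}\label{thin}
Let $H$ be a trap in which every pair has $O(1)$ neighbours, with a standard frame such that $|F|=O(1)$. Then $H$ contains a trap $L$ of bounded degree that meets $O(1)$ blocks and has the following property. If $|Y|\le3$ and $N$ is a lean subhypergraph of $L^{+Y}$, then $N$ is thin. Moreover, all but $O(1)$ of the cells meeting $N$ lie in $V(N)$, and the edges belonging to these cells are edges of $L$ inside $V(N)$.
\end{lemma}

\begin{proof}
Let $L$ be the trap just described. A strand meets at most one block, so $L$ meets $O(1)$ blocks. Let $\Gamma$ be the undirected graph of the arcs given by the edges of $L$. It consists of $O(1)$ strands and $O(1)$ further edges. A strand that enters an inner cell of another one follows it, in one direction, until one of the two ends. Hence $\Gamma$ and $L$ have bounded degree, and only $O(1)$ cells have degree above 2 in $\Gamma$.

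Take as roots the $O(1)$ cells meeting an edge of $L$ that is exceptional or meets $Y$. Every cell meeting $N$ is reachable from a root through the other edges of $N$, since otherwise the unreachable vertices form an autarky of $N$. Take a spanning forest directed away from the roots. It has $O(1)$ leaves, and its non-leaf cells lie in $V(N)$. So $N$ is thin. For all but $O(1)$ cells of the forest, the only adjacent cells in $\Gamma$ are a parent and a child, neither of which is a leaf. These cells have the last property.
\end{proof}

In a minimal trap, every pair has at most four neighbours, by Lemma~\ref{safe}(b). Taking for $F$ a single edge, we see that \emph{minimal traps have bounded degree}.

\subsection{Hypergraphs with large defect}

A \emph{petal} at $x$ is a tadpole of $H^{+x}$. A \emph{link} is a loose path with at least two edges. We use the sunflower lemma~\cite{ER}: a large enough family of sets of bounded size has a large subfamily in which each element is either common to all sets or private to one.

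\begin{lemma}\label{petals}
Let $s\ge2$. If $H$ has no $1$-edge and $\delta(H)$ is large enough in terms of $s$, then $H$ has two disjoint traps, or $s$ disjoint petals at one vertex, or $s$ links with disjoint interiors joining the same two vertices.
\end{lemma}

\begin{proof}
Call a pair \emph{big} if it has at least $3s$ neighbours. If a vertex $x$ lies in $s$ big pairs, we greedily find $s$ disjoint petals at $x$, each made of two 2-edges. So assume this does not happen.

Take $\Pi$ of size $\delta(H)$ as in the definition. Let $F$ be the set of edges containing a pair of $\Pi$, and take the standard frame. For $P\in\Pi$, let $F_P$ be the set of edges containing $P$, of which we keep only $3s$ edges of size 3 if $P$ is big. Likewise, if at least $3s$ edges of size 3 belong to a cell, we keep only $3s$ of them. Then $R_4(F_P)$ is a union of boundedly many strands.

Define the parent of an arc $Q\to Q'$ to be $Q'\to Q''$ when $Q''$ is the only successor of $Q'$ other than $Q$. Breaking each cycle of this relation gives a rooted forest whose nodes are the arcs. Cut the strands at these breaks. Each $R_4(F_P)$ is now the union of $k$ numbered \emph{pieces}, where $k$ depends only on $s$. Each piece goes up the forest; a piece with no arc is given its own dummy node. By the sunflower lemma, we may restrict attention to a large subset of $\Pi$ in which every end of a piece, and every block met by a piece, is common to all members or private to one.

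\medskip\noindent\textbf{Forming groups.}
We form many disjoint groups of $g$ members. Here $g$ is large in terms of $k$, and the number of groups is large in terms of $g$ and $s$. Start with much larger groups, and add a root above the forest.

Fix $\alpha\le k$ and a size $g'$, and treat the groups one at a time. Take a lowest node $z$ whose subtree contains the starts of the $\alpha$-th pieces of $g'$ members of an untreated group. Shrink this group to these members and stop their $\alpha$-th pieces before $z$. If $z$ is an arc, call its first cell an \emph{exit} of the group. These pieces lie in at most $g'$ subtrees rooted at children of $z$. Remove from the untreated groups the members whose $\alpha$-th piece starts there. By the choice of $z$, each group loses fewer than $g'^2$ members.

Do this for $\alpha=1,\dots,k$, with sizes decreasing to $g$. Every group then has at most $k$ exits, and the $\alpha$-th pieces of different groups share no arc. By the sunflower lemma, we may assume that each exit is common to all groups or private to one. Let $X$ be the union of the common ends and common exits, so that $|X|\le6k$. Discard the boundedly many groups containing a big pair that meets $X$.

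An inner cell has at most two outgoing arcs, so it is inner to pieces of at most $2k$ groups. A cell outside $X$ is an end of pieces of at most two groups. If two pieces share an inner cell, then following one of them shows that the first or last inner cell of one is inner to the other. Thus, whenever two groups meet outside $X$, they meet at one of at most $4kg$ specified cells of one of them, and each such cell accounts for at most $2k+2$ groups. The graph of these meetings has bounded average degree. We can therefore keep many groups whose pieces are pairwise disjoint outside $X$.

\medskip\noindent\textbf{A trap for each group.}
For a group $I$, take the sets $F_P$ with $P\in I$ and the kept edges outside $F$. Delete the edges with two vertices in $X$, those belonging to an exit of $I$, and the exceptional edges of the common blocks. Call the result $H_I$. There is a set $\Pi'$ of at most $\binom{6k}{2}+9k$ pairs such that every edge of $H$ of these three kinds contains one of them.

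Suppose $H_I$ is safe. By Lemma~\ref{safe}(b), it stays safe when we add as edges the pairs that still have $3s$ neighbours. Then $(\Pi\setminus I)\cup\Pi'$ shows that $\delta(H)<|\Pi|$, provided $g>|\Pi'|$. So $H_I$ is a trap.

In $H_I$, every cell has kept all its arcs or none, so its strands are initial parts of the former ones. By Lemma~\ref{local}, $H_I$ has a minimal trap $T_I$ lying in the pieces and private blocks of $I$. These traps are pairwise disjoint outside $X$, and none of their edges has two vertices in $X$.

If two of them avoid $X$, we are done. If $T_I$ meets $X$, then $T_I^{+X}$ is lean and has an edge of size at most 2, so it contains a tadpole. At most two edges of this tadpole come from edges meeting $X$. It is therefore a petal at a vertex of $X$, or the interior of a link joining two vertices of $X$. The pigeonhole principle concludes.
\end{proof}

\subsection{Proof of Lemma~\ref{defect}}

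Lemma~\ref{defect} follows from Lemma~\ref{petals} and from parts (d) and (e) of the next lemma. Here \emph{many} means more than a suitable constant, which in (c) depends on the number of paths covering $N$. A \emph{spoke} is a loose path joining $x$ to a vertex of $N$, with its interior outside $N$.

\begin{lemma}\label{hub}
Let $N$ be a trap in $H-x$. Then $H$ is fatal in each of the following cases.
\begin{enumerate}
\item Two disjoint petals at $x$ avoid $N$.
\item The vertex $x$ lies in many $2$-edges.
\item $N$ is thin and there are many spokes, disjoint apart from $x$.
\item There are many disjoint petals at $x$.
\item For some $x'$, $H-x'$ is a trap and many links with disjoint interiors join $x$ to $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H$ is not fatal. Then, in every even subhypergraph, Avoider has a move after which the position is still not fatal.

\medskip\noindent\textbf{Case (a).}
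By Lemma~\ref{basic}, the two petals and $x$ induce a trap. It is disjoint from $N$, so $H$ is fatal.

\begin{claim}\label{shrink}
Let $N$ be a minimal trap in $H-x$ whose vertex set contains a large number $m$ of disjoint petals at $x$. Then there are a set $Y$ of at most three vertices, a tadpole $N'$ in $N^{+Y}$, and a non-fatal induced subhypergraph of $H^{+Y}$ that contains $x$, $N'$ and at least $m/4-3$ of these petals, none of which lies inside $V(N')$.
\end{claim}

\begin{proof}[Proof of the claim]
The set $V(N)+x$ is even, so Avoider has a winning move $y$ in it. It is not $x$, because of the petals, and it touches at most one petal. By Lemma~\ref{tadpole}(c), $N^{+y}$ contains a tadpole. If $m/4$ untouched petals are not inside it, we stop. Otherwise we repeat with this tadpole and the petals inside it, and obtain a nunchaku by Lemma~\ref{tadpole}(d). If we must repeat again, at least $m/2-3$ petals survive the third move, and we obtain two nunchakus with at most two common vertices. One of them is suitable.
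\end{proof}

\noindent\textbf{Case (b).}
Take $N$ minimal. Each 2-edge at $x$ gives a petal with one vertex. By (a), all but one of them lie in $N$. Claim~\ref{shrink} then gives a position that contradicts (a).

\medskip\noindent\textbf{Case (c).}
We use the following observation. Suppose that many vertices of a thin hypergraph are claimed by Avoider, or joined to claimed vertices by loose paths whose other vertices are distinct and outside it. Then the position is fatal. Indeed, many of these vertices lie on one loose path, and two disjoint subpaths between them extend to two disjoint nunchakus.

Restrict the game to $N$, $x$ and the spokes. Before each move of Avoider, delete the interior of an untouched spoke if this is needed to make the position even. She can thus make any prescribed constant number of moves without the position becoming fatal. By the observation, she never claims $x$, and she claims $O(1)$ vertices in $N$ and in each spoke. For the same reason, only $O(1)$ spokes are touched outside their first edge. So she plays in the first edges of many spokes, which contradicts (b).

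\medskip\noindent\textbf{A common setting for (d) and (e).}
Let $\mathcal S$ be the family of petals, or of links viewed as tadpoles of $H^{+\{x,x'\}}$. At most one petal uses no edge through $x$, as it is a trap of $H$, and we discard it. Let $G$ consist of a minimal trap of $H-x$ and the edges of $H$ that give the members of $\mathcal S$. If this trap is a 1-edge, it avoids all but one member. This settles (d) by (a), and gives the thin trap needed below in (e). So assume that $G$ has no 1-edge.

In $G$, all vertices other than $x$ and $x'$ have bounded degree. Hence $\delta(G-x)=O(1)$ by Lemma~\ref{petals}. In case (e), this uses (d) to exclude many petals at $x'$. Take a standard frame of $G-x$ and the trap $L$ of Lemma~\ref{thin}. None of the constants depends on $|\mathcal S|$.

\begin{claim}\label{position}
Let $N$ be a lean subhypergraph of $L^{+Y}$, where $|Y|\le3$. All but $O(1)$ members of $\mathcal S$ avoid $N$, give a spoke to $N$, or lie inside $V(N)$.
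\end{claim}

\begin{proof}[Proof of the claim]
Discard the members meeting $Y$, the cell of $x'$, or one of the $O(1)$ cells excluded in Lemma~\ref{thin}. Discard also those that use an edge of $F$ or an exceptional edge of a block meeting $L$. Let $S$ be a remaining member that meets $N$. Consider an edge of $S$ that meets $N$ and does not come from an edge through $x$. It belongs to a cell $Q\subseteq V(S)$, and either it lies inside $V(N)$ or $Q$ avoids $N$.

Suppose that an edge of $S$ coming from $x$ is not inside $V(N)$. Follow $S$ from it to the first edge that meets $N$. This edge has exactly one vertex in $N$, and it ends a spoke.

Suppose now that all edges of $S$ coming from $x$ lie inside $V(N)$, but $S$ does not. Some edge of $S$ then meets $N$ and belongs to a cell $Q$ avoiding $N$. Let $A$ be the set of cells from which $Q$ is reachable through edges of $S$. These cells avoid $N$, by Lemma~\ref{thin}. Any block containing one of them meets $N$, since no arc leaves a block. So every edge of $S$ meeting $A$ belongs to a cell, which must be in $A$. Then $A$ is an autarky of the tadpole $S$, a contradiction.
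\end{proof}

\noindent\textbf{Case (d).}
Let $N$ be a minimal trap in $L$. It is thin. By Claim~\ref{position}, (a) and (c), all but $O(1)$ petals lie inside $V(N)$. Apply Claim~\ref{shrink} in $G$, and then Claim~\ref{position} to $N'$. In the resulting non-fatal position, many petals avoid $N'$ or give spokes to $N'$. This contradicts (a) or (c).

\medskip\noindent\textbf{Case (e).}
Let again $N$ be a minimal trap in $L$. With $O(1)$ exceptions, a link whose interior lies inside $V(N)$ has its edge through $x'$ in $L$, by Lemma~\ref{thin}. As $L$ has bounded degree, there are $O(1)$ such links. By Claim~\ref{position} and (c), all but $O(1)$ links have their interior outside the thin trap $N$. By symmetry, the same holds for a thin trap $N'$ in $H-x'$.

Restrict the game to $N$, $N'$, $x$, $x'$ and many links whose interiors avoid both traps. As in (c), let Avoider make many moves, deleting the interiors of untouched links to adjust the parity. She cannot claim $x$ or $x'$, since the links would become petals at the other vertex, contrary to (d). She claims $O(1)$ vertices in $N$, in $N'$ and in each link. So she touches many links. This creates many disjoint petals at $x$, again contrary to (d).
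\end{proof}

\subsection{Proof of Lemma~\ref{reduce}}

We first show that a chain with enough extra edges is as good for Enforcer as an edge on its first pair.

Let $Z$ be a set of vertices. Let $P_1,\dots,P_\kappa$ be nonempty sets of at most two vertices outside $Z$, which may overlap or coincide. A \emph{$t$-system} consists of one chain $P_i=Q_0\to\dots\to Q_m$ for each $i$, where $m\ge0$ and $Q_0$ may be a singleton. The pairs other than the $P_i$ must be disjoint subsets of $Z$, and each chain must be of one of three kinds.
\begin{itemize}
\item It is \emph{closed}: $Q_m$ is an edge.
\item It is a \emph{star}: $Q_m$ has $t$ neighbours in $Z$, called its \emph{targets}.
\item It is a \emph{comb}: $t$ different sets $Q_j$ each have a neighbour in $Z\setminus(Q_{j-1}\cup Q_{j+1})$, and these neighbours are distinct. They are its \emph{targets}.
\end{itemize}
Stars and combs are called \emph{open}. Put $H^*=(H-Z)+P_1+\dots+P_\kappa$.

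\begin{lemma}\label{system}
For every $\kappa$ there is $t(\kappa)$ such that, if $H$ has a $t(\kappa)$-system and $H^*$ is fatal, then $H$ is fatal.
\end{lemma}

\begin{proof}
Let $\mu\le2\kappa$ be $\kappa$ plus the number of open chains. We use induction on $\mu$, with $t$ growing fast enough with $\mu$. The case $\mu=0$ is monotonicity. The induction hypothesis applies whenever $\mu$ decreases while each open chain loses $O(\mu)$ targets. We use it in two ways.

\begin{description}
\item[(C)] If a star has two targets outside the chains, Lemma~\ref{pairs}(a) closes it. If a comb has a target outside the chains at $Q_j$, with $j<m$, then this target and the entry $b_{j+1}$ close it at $Q_j$. In particular, we are done if an open chain has two targets outside the chains.
\item[(T)] Let $p\in P_i$. Let $T\subseteq Z$ contain at most six targets of each open chain other than chain $i$, and meet no other chain, except possibly in the last pair of a comb. Then $H-p-T$ is a trap. Indeed, add a disjoint 1-edge to it, drop the chains whose first set contains $p$, and drop the last pairs meeting $T$. The new $H^*$ is the disjoint union of the 1-edge and the trap $H^*-p$, so it is fatal. Induction and Lemma~\ref{basic}(a) conclude.
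\end{description}

\noindent\textbf{Making $Z$ even.}
Remove the last pair of each comb, but keep its entry, which we call the \emph{tip}. If the number of combs is odd, treat one of them differently. Cut this \emph{anchored} comb after the last set $Q_j$, with $j<m$, whose target lies in none of the original last pairs. Call this target the \emph{anchor}, and keep no tip.

By (C), we may assume that all remaining targets of combs, and all but one target of each star, lie on the shortened chains. Delete the vertices of $Z$ that are neither tips nor on these chains. Now $Z$ is even. If there is an anchor, its pair is followed on its chain by another pair or by a tip.

We prove that such a hypergraph is fatal by a second induction, on the number of vertices outside $Z$. No target is lost in this second induction. If $H^*$ is odd, then some $H^*-p$ is fatal. So $H-p$ is fatal by one of the two inductions, according to whether $p$ lies in some $P_i$. Hence we may assume that $H$ is even, and we must show that every $H^{+y}$ is fatal.

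\medskip\noindent\textbf{Case 1: $y\notin Z$.}
If no $P_i$ equals $\{y\}$, the second induction applies. Suppose $P_i=\{y\}$. If its chain has no other set, then $H^{+y}$ has an empty edge or two 1-edges. Otherwise $\{b_1\}$ is an edge of $H^{+y}$, and (T) with $p=y$ and $T=\{b_1\}$ gives a disjoint trap.

\medskip\noindent\textbf{Case 2: $y$ is a tip.}
Its comb becomes closed, and $\mu$ decreases.

\medskip\noindent\textbf{Case 3: $y$ is the outer vertex of the last pair $Q_m$ of a star.}
Then $b_m$ lies in many 2-edges of $H^{+y}$. By (T) with $T=Q_m$, the hypergraph $H^{+y}-b_m$ is a trap. Apply Lemma~\ref{hub}(b).

\medskip\noindent\textbf{Case 4: $y$ is any other vertex of $Z$.}
If $y$ is the outer vertex of the last pair $\{b,y\}$ of the anchored comb, let $w$ be the anchor, and remove this pair from the comb. Then $\{b,w\}$ is an edge of $H^{+y}$. Otherwise let $w=y$. Say that $w$ lies in the pair $Q_h$ of chain $i$.

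We can close chain $i$ at this place. If $w=b_h$, end it at $Q_{h-1}$. If $w=a_h$, end it with $Q_{h-1}\to\{b_h,b_{h+1}\}$, where $b_{h+1}$ may be the tip. If $w\ne y$, append the pair $\{w,b\}$. This fails only when $y$ is the outer vertex of the last pair of a closed chain. If chain $i$ was open, $\mu$ has decreased.

Suppose it was closed. Let $T$ be the union of its pairs from $Q_h$ on, together with $\{b,y\}$ if $w\neq y$. Then $H^{+y}$ has a nunchaku inside $T$. If $T$ contains at most six targets of each open chain, (T) gives a disjoint trap. This includes the failing case, where $|T|=2$. Otherwise, close chain $i$ as above. This uses at most five vertices of $T$, counting $y$. Some open chain then has two targets outside the chains, and (C) applies.
\end{proof}

Now let $\Pi$ be a set of $O(1)$ pairs such that deleting the edges containing them leaves a safe hypergraph. Take its blocks and a matching $M$ outside its kernel covering its other edges. We use a digraph whose \emph{nodes} are the pairs of $\Pi$, the pairs of $M$, the blocks and the remaining vertices. There is an arc from a pair to each node of the last three kinds that contains one of its neighbours. We always delete the 3-edges containing a 2-edge, so that a 2-edge has no outgoing arc.

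A \emph{separation} $(C,Z)$ consists of a set $Z$ of nodes disjoint from the pairs of $\Pi$, and a set $C$ of pairs of $\Pi\cup M$ outside $Z$, such that every arc entering $Z$ starts in $C$. We also write $Z$ for its union. The separation is \emph{reducible} if $Z\neq\emptyset$ and the pairs of $C$ have a $t(|C|)$-system in $Z$. In that case we replace $H$ by $H^*$. If $H^*$ is fatal, so is $H$, by Lemma~\ref{system}. The converse holds by Lemma~\ref{basic}(b), since every edge meeting $Z$ contains a pair of $C$, contains a pair of $Z$, or lies in a block of $Z$. The set $\Pi$, with the remaining pairs and blocks, is still suitable for $H^*$.

\begin{lemma}\label{layers}
Let $(C,Z)$ be a separation with $|C|=O(1)$. In polynomial time, one can find a reducible separation, or conclude that $Z$ is covered by $O(1)$ directed paths and contains $n^{O(1)}$ directed paths.
\end{lemma}

\begin{proof}
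We use induction on $|C|$, and assume $Z\ne\emptyset$. Put $t=t(|C|)$. Call a pair \emph{rich} if it is an edge or has at least $t$ neighbours in $Z$.

Let $U_0=C$. A \emph{run} of level $j$ starts at each node of $Z\setminus U_{j-1}$ that is a successor of a non-rich node of $U_{j-1}$. It is extended as long as its last node is not rich and has exactly one successor in $Z\setminus U_{j-1}$ other than its predecessor, provided this successor is not already on the run. Let $U_j$ consist of $U_{j-1}$ and the runs of level $j$. Only the last nodes of runs can start runs of the next level. So there are $O(1)$ runs of level at most $2t$.

Call \emph{goals} the rich nodes and the nodes of $Z\setminus U_{2t}$. We apply Menger's theorem in $C\cup Z$.

\medskip\noindent\textbf{Case 1: there are $|C|$ disjoint paths from $C$ to goals.}
This includes the case $C=\emptyset$. Stop each path at its first goal. If this goal is rich, the path is a closed chain or a star. Otherwise it ends outside $U_{2t}$. Fix $j$ with $1\le j<2t$. After its last node in $U_{j-1}$, the path has to follow a run of level $j$ to its last node $Q$, and then goes on. Since the run stopped, $Q$ has a successor in $Z\setminus U_{j-1}$ that is neither the previous nor the next node of the path. This successor lies in $U_{j+1}\setminus U_{j-1}$. The odd values of $j$ thus give $t$ distinct targets at distinct pairs. After dropping its last node if it is not a pair, the path is a comb. Hence $(C,Z)$ is reducible.

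\medskip\noindent\textbf{Case 2: a set $C'$ with $|C'|<|C|$ meets every such path.}
Let $Z'$ be the set of nodes of $Z\setminus C'$ that cannot be reached from $C$ while avoiding $C'$. The pairs of $C'$ form a separation with $Z'$, to which we apply induction. Suppose it yields no reducible separation. The nodes of $Z\setminus(Z'\cup C')$ are not goals, so they lie on the runs. Hence $Z$ is covered by $O(1)$ paths.

To count the directed paths of $Z$, split them at the nodes of $C'$ and at the last nodes of the runs. Each of the $O(1)$ parts is a path in $Z'$ followed by a path outside $Z'$. The latter moves along a single run, in one direction, until it drops to a lower level, and so on. It is thus determined by $O(1)$ nodes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reduce}]
Find $\Pi$ with $|\Pi|\le c$ by exhaustive search. Let $Z$ be the set of all nodes disjoint from the pairs of $\Pi$, and let $C$ be the set of the $O(1)$ pairs outside $Z$. Apply Lemma~\ref{layers} and reduce, as long as a reducible separation is found. Each reduction deletes a vertex. At the end, the nodes are covered by $O(1)$ directed paths. Blocks have no outgoing arc, so only $O(1)$ of them remain.

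By Lemma~\ref{safe}(c), we can add at most eight pairs per block to $\Pi$ and extend $M$, so that every edge contains a pair of $\Pi\cup M$. Repeat the process with these sets, now without blocks, and let $H'$ be the result. Its digraph is covered by $O(1)$ directed paths and has $n^{O(1)}$ directed paths. So $H'$ is thin. It has $O(1)$ edges of size 2, since these are nodes with no outgoing arc.

Finally, a loose path has $O(1)$ edges containing a pair of $\Pi$. Removing them leaves $O(1)$ loose paths covered by $M$. In such a path, once the pair of an edge contains the vertex shared with the next edge, the same holds for all later edges. Its pairs therefore form at most two directed paths, and they contain all its vertices but one. Hence the loose paths of $H'$ have $n^{O(1)}$ vertex sets.
\end{proof}

\section{Applications}

Playing a move never increases the rank. By trying every move, the algorithm of Theorem~\ref{main} therefore also computes optimal strategies.

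For a fixed graph $J$, the \emph{vertex $J$-game} and the \emph{edge $J$-game} are played on the vertices and on the edges of a graph, respectively. Avoider loses if what she claims contains a copy of $J$. Gledel and Oijid~\cite{GO} proved that the vertex game is {\sf PSPACE}-complete for some graphs $J$. For small $J$, the losing sets have at most three elements, and we obtain the following.

\begin{corollary}
In the Avoider-Enforcer convention, the winner and an optimal move can be computed in polynomial time, from any position on any graph, in the vertex $J$-game if $J$ has at most three vertices and in the edge $J$-game if $J$ has at most three edges.
\end{corollary}

When $J$ is a triangle, the edge game is the Avoider-Enforcer version of the game of Sim.

\end{document}
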